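\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{One-loop fermionic widths of scalar leptoquarks and scalar gluons
in the minimal four color symmetry model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The complete one-loop corrections (strong, electroweak, Yukawa and heavy
threshold) to the dominant fermionic widths of the scalar leptoquark
doublets $S^{(\pm)}$ and of the scalar gluon doublet $F$ are obtained in
closed form, for masses $m$ far above the electroweak scale and far below
the vector leptoquark mass $m_V$. At tree level the three ratios $\Gamma/m$
are equal and grow without limit as $1/\sin^2\beta$. It is proved that the
one-loop renormalization group equations split them and confine them to
finite intervals, whatever the mixing angle $\beta$ is. If all the new
doublets lie near 2~TeV and $m_V=10^3$~TeV, the leading logarithms give
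$1.0\%<\Gamma_F/m<6.0\%$, $0.8\%<\Gamma_S/m<5.2\%$ and
$1.15<\Gamma_F/\Gamma_S<1.35$. In the version of the model with only three
scalar multiplets the known sum rule for the scalar masses is shown to
receive a finite correction of order $\alpha_s m_V^2$. It makes one of the
two leptoquark doublets heavier than about $0.09\,m_V$.
\end{abstract}

The high luminosity stage of the LHC will extend the search for new colored
particles at masses of a few TeV. If such particles are found, their widths
will help to identify the symmetry behind them.

One candidate is the four color symmetry of Pati and Salam \cite{PS}. Its
minimal realization (MQLS model \cite{AD}) has the gauge group
$SU_V(4)\times SU_L(2)\times U_R(1)$ and predicts two scalar leptoquark
doublets $S^{(\pm)}$ and a scalar gluon doublet $F$. Popov, Povarov and
Smirnov \cite{PPS} showed that their dominant fermionic decays are
\begin{equation}
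S_1^{(+)}\to tl^+,\quad S_1^{(-)}\to\nu\bar b,\quad S_m\to t\bar\nu,\quad
F_1\to t\bar b,\quad F_2\to t\bar t,
\label{modes}
\end{equation}
where $S_m$ are mixtures of the components with charge $2/3$. For heavy
doublets their tree level widths, summed over lepton flavors, are
\begin{equation}
\frac{\Gamma_F}{m_F}=\frac{\Gamma_+}{m_+}=\frac{\Gamma_-}{m_-}
=\frac{3}{32\pi}\,\frac{m_t^2}{\eta^2\sin^2\beta}.
\label{tree}
\end{equation}
Here $\pm$ stands for $S^{(\pm)}$, $\eta=246$~GeV, and $\beta$ is an unknown
angle. Later these decays were studied in the version of the model with an
inverse seesaw \cite{FW,Faber}, and tree level relations between the widths
were proposed as tests of the symmetry \cite{FGP}.

Such relations assume that the couplings are $SU_V(4)$ symmetric at the
scale of the decay. The symmetry is, however, broken much higher. Rare meson
decays require $m_V\gtrsim10^3$~TeV, or $m_V>86$~TeV with specially chosen
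fermion mixing \cite{AD18}. The Yukawa couplings are moreover of order one,
so that radiative corrections are important.

Some parts of these corrections are known. The QCD correction to the
leptoquark width was found in \cite{Plehn}. For leptoquarks added to the
Standard Model (SM), the virtual Yukawa corrections were calculated in
\cite{BCN} and the running of the couplings in \cite{BC}. The vector
leptoquark threshold in the ratios of fermion masses is given in \cite{HMM},
and a numerical framework for one-loop widths in \cite{GLS}. To our
knowledge the one-loop form of (\ref{tree}) has not been obtained.

In this paper we calculate it and prove two-sided bounds on the resummed
widths which hold for all $\beta$. We also find a restriction on which of
the doublets can be light.

In the MQLS model the four color symmetry is broken by the multiplets
$\Phi^{(1)}\sim(4,1,1)$ and $\Phi^{(4)}\sim(15,1,0)$, which have no Yukawa
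couplings. The fermion masses come from $\Phi^{(2)}\sim(1,2,1)$ and
$\Phi^{(3)}\sim(15,2,1)$. The latter consists of $F$, $S^{(\pm)}$ and a
colorless doublet $\Phi_{15}$. The SM doublet is
$H=\Phi^{(2)}\cos\beta+\Phi_{15}\sin\beta$, and $\Phi'$ is the orthogonal
one. We assume that the pole masses $m$ of $F,S^{(\pm)},\Phi'$ satisfy
$\eta\ll m\ll m_V$ and that the other new bosons have masses of order $m_V$.
Powers of $\eta/m$ and $m/m_V$ are dropped.

As in the derivation of (\ref{tree}), neutrinos are Dirac particles and only
the couplings proportional to $m_t$ are kept. The Yukawa matrices then have
rank one and involve one left quartet $(Q,L)$ and one right quartet
$(t,\nu)$. The leptons $L,\nu$ are fixed combinations of the three
generations, so the flavor summed widths do not depend on fermion mixing.
Below $m_V$ the interaction is
\begin{equation}
-{\cal L}=\bar t\,(\vec u\cdot\vec\Phi+\sqrt2\,h_Ft_kF_k)\,Q
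+h_+\bar t\,S^{(+)}L+h_-\bar\nu\,S^{(-)}Q
+\bar\nu\,(\vec n\cdot\vec\Phi)\,L+{\rm h.c.},
\label{lag}
\end{equation}
where $\vec\Phi=(\Phi^{(2)},\Phi_{15})$, $t_k$ are the color generators and
the doublets are contracted with $i\sigma_2$. At $\mu=m_V$ the symmetry
gives, at tree level,
\begin{equation}
h_F=h_\pm=h_3,\qquad \vec u=\Big(h_2,\frac{h_3}{2\sqrt3}\Big),\qquad
\vec n=\Big(h_2,-\frac{\sqrt3\,h_3}{2}\Big).
\label{bc}
\end{equation}
Since the neutrino is massless, $H$ is the direction orthogonal to $\vec n$.
We therefore define $\beta$ by $\tan\beta=2h_2/(\sqrt3h_3)$. The coupling of
$H$ to the $t$ quark is $y_t=2h_3\sin\beta/\sqrt3$ at this scale. All
couplings are taken in the $\overline{\rm MS}$ scheme.

We put $w_\Phi=h_\Phi^2$, $U=\vec u^{\,2}$, $N=\vec n^{\,2}$. The doublets
$\Phi=F,S^{(+)},S^{(-)}$ couple to the pairs $(a,b)=(Q,t),(L,t),(Q,\nu)$
respectively. Each component has the Born width $m_\Phi w_\Phi/16\pi$, which
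reproduces (\ref{tree}). Beyond this order $\Gamma_\Phi$ denotes the
inclusive fermionic width, with emission of an additional gauge or scalar
boson included. Purely bosonic modes are not considered.

We begin with the Yukawa corrections. Every term displayed in (\ref{lag})
absorbs a doublet and turns a left fermion into a right one. A vertex
correction would thus need a propagator $\langle\varphi\varphi\rangle$ of two
doublets, which vanishes at $\eta=0$. For the same reason the emissions of a
scalar from the two fermion lines do not interfere. Only self-energy
insertions remain.

Counting color and isospin states in the fermion self-energies gives the
weights
\begin{equation}
\begin{aligned}
\gamma_Q&=\tfrac12U+\tfrac43w_F+\tfrac12w_-, &\qquad
\gamma_t&=U+\tfrac83w_F+w_+,\\
\gamma_L&=\tfrac12N+\tfrac32w_+, & \gamma_\nu&=N+3w_- .
\end{aligned}
\label{gam}
\end{equation}
Let $\gamma_\psi^\varphi$ be the part of $\gamma_\psi$ due to the doublet
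$\varphi$. Here $H$ supplies the part $y_t^2$ of $U$, while $\Phi'$ supplies
the rest of $U$ and all of $N$. The kinetic term of $\psi$ is multiplied by
$1+\sum_\varphi\Sigma_\varphi$, with
\[
\Sigma_\varphi(p^2)=-\frac{\gamma_\psi^\varphi}{8\pi^2}\int_0^1d\xi\,\xi\,
\ln\frac{\xi m_\varphi^2-\xi(1-\xi)p^2}{\mu^2}.
\]
The residue of the propagator at $p^2=0$ is therefore shifted, and a
continuum appears at $p^2>m_\varphi^2$:
\[
-\Sigma_\varphi(0)=\frac{\gamma_\psi^\varphi}{16\pi^2}
\Big(\ln\frac{m_\varphi^2}{\mu^2}-\frac12\Big),\qquad
\frac{{\rm Im}\,\Sigma_\varphi}{\pi p^2}
=\frac{\gamma_\psi^\varphi}{16\pi^2p^2}\Big(1-\frac{m_\varphi^2}{p^2}\Big)^2 .
\]
The Born width into a fermion of squared mass $p^2$ carries the factor
$(1-p^2/m_\Phi^2)^2$. Integrating it over the continuum we find the relative
probability of emitting $\varphi$,
\begin{equation}
\frac{\gamma_a^\varphi+\gamma_b^\varphi}{16\pi^2}\,P(z),\qquad
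z=\frac{m_\varphi^2}{m_\Phi^2},
\label{casc}
\end{equation}
where $P(z)=0$ for $z\ge1$, and otherwise
\[
P(z)=\int_z^1\frac{d\xi}{\xi}\Big(1-\frac z\xi\Big)^2(1-\xi)^2
=-3(1-z^2)-(1+4z+z^2)\ln z .
\]
Finally, the fermion loop adds $w_\Phi p^2[2-\ln(-p^2/\mu^2)]/16\pi^2$ to the
inverse propagator of $\Phi$, and its derivative at $p^2=m_\Phi^2$ fixes the
residue. With $\Lambda_\Phi=\ln(m_\Phi^2/\mu^2)$ the sum of the three
contributions is
\begin{equation}
\delta^Y_\Phi=\frac1{16\pi^2}\Big\{w_\Phi(\Lambda_\Phi-1)
+\sum_\varphi(\gamma_a^\varphi+\gamma_b^\varphi)
\big[\Lambda_\Phi+I(m_\varphi^2/m_\Phi^2)\big]\Big\},
\label{dY}
\end{equation}
where $I(z)=\ln z-\frac12+P(z)$. The limit $I(0)=-7/2$, needed for
$\varphi=H$, is finite, and $I(1)=-1/2$.

The correction from each factor of the SM gauge group is bilinear in the
generators of the three particles. By gauge invariance of the vertex and the
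symmetry between the two massless fermions, it is a linear combination of
$C_a+C_b$ and $C_\Phi$. Here $C$ is the quadratic Casimir, equal to $Y^2$ for
the hypercharge $Y=Q_{em}-T_3$.

Two published results fix both coefficients. At $\mu=m_\Phi$ the relative
QCD correction is $17\alpha_s/3\pi$ for a colorless scalar decaying into
massless quarks \cite{BL}. It is $(9/2-4\pi^2/9)\alpha_s/\pi$ for a color
triplet decaying into a quark and a lepton \cite{Plehn}. Restoring $\mu$
through the running of the coupling we obtain
\begin{equation}
\delta^g_\Phi=\sum_{i=s,2,Y}\frac{\alpha_i}{\pi}\Big[(C^i_a+C^i_b)
\Big(\frac{17}{8}-\frac34\Lambda_\Phi\Big)
+C^i_\Phi\Big(\frac54-\frac{\pi^2}{3}\Big)\Big].
\label{dg}
\end{equation}
The hypercharges of $F,S^{(+)},S^{(-)}$ are $1/2,\,7/6,\,-1/6$. For scalar
gluons the QCD term at $\mu=m_F$ is $(113/12-\pi^2)\alpha_s/\pi$.

We turn to the heavy vector bosons $X=V,Z'$. Let $q^X$ be the sum of the
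squared couplings of a field to the bosons $X$. Subtracting the $SU_c(3)$
Casimir and $T_{15}^2$ from the $SU_V(4)$ Casimir gives
\begin{equation}
\frac{q^V}{g_s^2}=\frac12,\ \frac32,\ 1,\ 2,\ 4,\ 4\sin^2\beta
\quad\mbox{for quarks, leptons, }F,\ S^{(\pm)},\ \Phi_{15},\ H .
\label{qV}
\end{equation}
The neutral boson orthogonal to the hypercharge field has
\begin{equation}
q^{Z'}=\frac{3g_s^2}{2\cos^2\theta}\Big(\frac{B-L}{2}-Y\sin^2\theta\Big)^2,
\qquad \sin^2\theta=\frac{2\alpha_Y}{3\alpha_s},
\label{qZ}
\end{equation}
with all couplings at $m_V$.

We use the Feynman gauge, expand around zero external momenta and write
$\Lambda_X=\ln(m_X^2/\mu^2)$. In units of $1/16\pi^2$ the relative
corrections are $-q_\psi(\Lambda_X+\frac12)$ for a fermion kinetic term and
$q_\Phi(2\Lambda_X-\frac32)$ for a scalar one. The vertex receives
$(q_a+q_b-q_\Phi)(1-2\Lambda_X)$ from exchange between the fermions and
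$q_\Phi(1-\Lambda_X)$ from the two exchanges with the scalar. The cubic
couplings of the Goldstone modes are proportional to the squared doublet
masses and can be dropped. Normalizing the fields and putting $\mu=m_V$, we
find the relative shift of $w_\Phi$,
\begin{equation}
\delta^V_\Phi=\frac1{8\pi^2}\sum_{X}\Big[(q^X_a+q^X_b)
\Big(\frac54-\frac32\ln\frac{m_X^2}{m_V^2}\Big)+\frac34q^X_\Phi\Big]
-\zeta_\Phi .
\label{dV}
\end{equation}
The last term, $\zeta_\Phi=\sum|A|^2/(32\pi^2m_\sigma^2)$, is the correction
to the kinetic term from the cubic couplings $A\,\Phi^\dagger\varphi\,\sigma$
to the heavy scalars $\sigma$, summed over the components in the loop. As a
check, the $V$ term shifts the ratio of lepton to quark Yukawa couplings of
a colorless doublet by $5g_s^2/32\pi^2$, in agreement with \cite{HMM}.

The logarithms of $m_V/m$ are summed by the renormalization group. Let a dot
denote the derivative with respect to $\ln(m_V/\mu)/8\pi^2$, and let $G$ be
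the Gram matrix of the vectors $\sqrt3\,\vec u$ and $\vec n$. In the absence
of Yukawa vertex corrections the general one-loop equations \cite{MV} become
\begin{equation}
\dot w_\Phi=-w_\Phi(w_\Phi+\tilde\gamma_a+\tilde\gamma_b),\qquad
\dot G=-G^2-\tfrac12\{\tilde\gamma,G\},
\label{rge}
\end{equation}
where $\tilde\gamma_\psi=\gamma_\psi-3\sum_ig_i^2C^i_\psi$ and
$\tilde\gamma={\rm diag}(\tilde\gamma_Q+\tilde\gamma_t,\,
\tilde\gamma_L+\tilde\gamma_\nu)$. The orthogonality of $H$ to $\vec n$ gives
$(G^{-1})_{11}=1/(3y_t^2)$. With all the doublets active the derivatives of
$g_s^2,g_2^2,g_Y^2$ are $\frac{13}{3}g_s^4$, $\frac23g_2^4$ and
$-\frac{100}{9}g_Y^4$.

As a result the widths of the modes (\ref{modes}), complete at one loop and
with the leading logarithms summed, are given by
\begin{equation}
\Gamma_\Phi=\frac{m_\Phi\,w_\Phi(\mu)}{16\pi}
\big(1+\delta^g_\Phi+\delta^Y_\Phi+\delta^V_\Phi\big),\qquad \mu\sim m .
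\label{main}
\end{equation}
Here $w_\Phi(\mu)$ solves (\ref{rge}) with the initial values (\ref{bc}). For
$S_m$ the two leptoquark widths are weighted with the squared mixing
coefficients. One combination of $h_2,h_3$ is fixed by the SM coupling of
the $t$ quark, for which the same self-energies give
\begin{equation}
y_{t,\rm SM}^2=y_t^2\Big[1+\delta_H^V+\sum_{\varphi\ne H}
\frac{\gamma_Q^\varphi+\gamma_t^\varphi}{16\pi^2}
\Big(\ln\frac{m_\varphi^2}{\mu^2}-\frac12\Big)\Big].
\label{yt}
\end{equation}

In particular, if the four new doublets have a common mass $m$ and
$\alpha_Y$ is omitted in the non-logarithmic terms, then
\begin{multline}
\frac{\Gamma_F}{\Gamma_\pm}=\frac{w_F(m)}{w_\pm(m)}\Big[1
+\frac{\alpha_s(m)}{\pi}\Big(\frac{59}{12}-\frac{5\pi^2}{9}\Big)
-\frac{3k_\pm y_t^2}{32\pi^2}\\
-\frac{\alpha_s(m_V)}{\pi}\Big(\frac{35}{24}
-\frac14\ln\frac{m_{Z'}^2}{m_V^2}\Big)-\zeta_F+\zeta_\pm\Big],
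\label{ratio}
\end{multline}
with $k_+=1$, $k_-=2$. The one-loop terms proportional to $1/\sin^2\beta$
have cancelled, since (\ref{bc}) gives $\gamma_Q=\gamma_L$ and
$\gamma_t=\gamma_\nu$.

The couplings $w_\Phi(\mu)$ still depend on $\beta$ through the nonlinear
system (\ref{rge}), but they can be bounded uniformly. Define
\[
s=\frac{12}{13}\ln\frac{\alpha_s(\mu)}{\alpha_s(m_V)},\qquad
s_Y=\frac{3}{50}\ln\frac{\alpha_Y(m_V)}{\alpha_Y(\mu)},\qquad
\bar x(s)=\frac{7}{30\,(1-e^{-7s/5})},
\]
and $\bar w=4g_s^2(\mu)\,\bar x(s)$. Suppose that $0<s\le2/5$, and that
$\alpha_2\le\frac23\alpha_s$ and $\alpha_Y\le\frac14\alpha_s$ between $\mu$
and $m_V$. These conditions hold for $\mu=2$~TeV and $m_V\le10^4$~TeV.
{\it Then for all $h_2,h_3>0$ the solution of (\ref{rge}), (\ref{bc})
satisfies}
\begin{gather}
e^{3s/5}<\frac{w_F}{w_+}\le e^{s-s_Y},\qquad
e^{s/2}<\frac{w_F}{w_-}\le e^{s+2s_Y},
\label{b1}\\
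\Big(\frac{4}{3y_t^2}-\frac1{2\bar w}\Big)^{-1}<w_F<\bar w .
\label{b2}
\end{gather}
The splitting (\ref{b1}) has the same origin as the running of $m_b/m_\tau$
\cite{BEGN}. The upper limit in (\ref{b2}) is of the quasi-fixed point type
\cite{Hill}.

To prove these bounds we introduce an auxiliary coupling $w_0$. It obeys the
first equation (\ref{rge}) with $(a,b)=(L,\nu)$ and equals $h_3^2$ at $m_V$.
With $D={\rm diag}(w_F,w_0)$ the matrix $E=G-D$ obeys
$\dot E=-E^2-\frac12\{\tilde\gamma+2D,E\}$. This equation preserves the form
\[
E=\vartheta\begin{pmatrix}3&\sqrt{3\rho}\\ \sqrt{3\rho}&\rho\end{pmatrix},
\]
which $E$ has at $m_V$, with $\vartheta=h_2^2-h_3^2/4$ and $\rho=1$. Thus
$U=w_F/3+\vartheta$ and $N=w_0+\rho\vartheta$. We put
\[
x=\frac{w_F}{4g_s^2},\quad v=\frac{\vartheta}{4g_s^2},\quad
r_\pm=\frac{w_\pm}{w_F}=e^{-l_\pm},\quad
r_0=\frac{w_0}{w_F}=r_+r_-e^{-\omega},
\]
and denote $d/ds$ by a prime. Since $\dot s=4g_s^2$, equations (\ref{gam})
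and (\ref{rge}) give
\begin{align}
l_+'&=1-\epsilon-\tfrac12x\,[\,5(1-r_+)+r_--r_0\,]-\tfrac12v(1-\rho),
\label{e1}\\
l_-'&=1+2\epsilon-x\,[\,4(1-r_-)+r_+-r_0\,]-v(1-\rho),\label{e2}\\
\omega'&=x\,[\,(1-r_+)(1-r_-)-r_+r_-(1-e^{-\omega})\,],\label{e3}\\
(\ln\rho)'&=-l_+'-l_-'+x\,(r_++r_--2r_0),\label{e4}\\
x'&=x\,(k-\hat\gamma-x),\qquad
v'=v\,[\,k-\hat\gamma-2x-(3+\rho)v\,].\label{e5}
\end{align}
Here $\epsilon=s_Y'=\alpha_Y/(6\alpha_s)\le1/24$ and
\[
\hat\gamma=\Big(\frac92+r_++\frac{r_-}2\Big)x+\frac32v,\qquad
k=\frac{11}{12}+\frac{9\alpha_2}{16\alpha_s}
+\frac{17\alpha_Y}{48\alpha_s}<\frac75 .
\]
The sign of $v$ is conserved. From $U\ge0$ we have $v\ge-x/3$, and so
$\hat\gamma\ge(4+r_++r_-/2)x$. We shall also use that a positive function
with $y'\le y(\frac75-ny)$ obeys $y<6\bar x/n$, as follows by integrating the
linear inequality for $1/y$. With $n=5$ this gives $sx<0.27$ for $s\le2/5$.

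At $s=0$ we have $l_\pm=\omega=0$, $l_+'=1-\epsilon$ and $l_-'=1+2\epsilon$.
Hence for small $s>0$
\begin{equation}
\tfrac35s<l_+<\tfrac65s,\qquad \tfrac12s<l_-<\tfrac65s .
\label{hyp}
\end{equation}
We work on the largest interval starting at $s=0$ on which (\ref{hyp}) holds,
and show in four steps that it cannot end at any $s\le2/5$.

First, (\ref{e3}) gives $\omega\ge0$ and
$\omega\le\int_0^s x\,l_+l_-\,ds<0.2s^2<l_+l_-$. Since
$r_\pm l_\pm\le1-r_\pm$, we get $r_+r_--r_0\le(1-r_+)(1-r_-)$, and therefore
\begin{equation}
0\le r_\pm-r_0\le1-r_\mp .
\label{r0}
\end{equation}
The last term of (\ref{e4}) then lies between $0$ and $x(l_++l_-)<0.65$,
while $l_++l_->1.1s$. It follows that $r_+r_-\le\rho\le1$.

Second, by (\ref{hyp}) the numbers $1-r_+$ and $1-r_-$ differ by a factor
less than 3. If $v<0$, then
\[
|v|(1-\rho)\le\tfrac13x(1-r_+r_-)\le\tfrac43x\min(1-r_+,1-r_-).
\]
Thus for either sign of $v$ equations (\ref{e1}), (\ref{e2}) give
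$l_+'\le1-\epsilon$ and $l_-'\le1+2\epsilon$. Integration yields the upper
bounds (\ref{b1}), so the upper limits in (\ref{hyp}) are not reached. We
also have $2l_++l_-\le3s$, and the inequality of the means gives
$r_++r_-/2\ge\frac32e^{-s}>1$.

Third, let $y=x+\frac12\max(v,0)$. For $v\le0$ equation (\ref{e5}) now gives
$y'\le y(k-6y)$. For $v>0$ it gives
\[
y'\le ky-\tfrac{13}2x^2-\tfrac{21}4xv-\tfrac94v^2
=ky-6y^2-\tfrac14(2x^2-3xv+3v^2)\le y(k-6y).
\]
Hence $y<\bar x$, which includes the upper bound (\ref{b2}).

Fourth, put $R_c(s)=\bar x(s)(1-e^{-cs})$. Since $c/(e^{cs}-1)$ decreases
with $c$, the function $R_c$ increases with $s$ for $c<7/5$ and decreases
from $R_c(0)=c/6$ for $c>7/5$. For $s\le2/5$ this gives
\[
R_{1/2}<0.099,\qquad R_{3/5}<0.117,\qquad R_{3/2}\le0.25,\qquad
R_{9/5}\le0.3 .
\]
We insert (\ref{r0}), $\rho\ge r_+r_-$ and $y<\bar x$ into (\ref{e1}) and
(\ref{e2}). If $l_-$ reaches $s/2$, where $l_+\le s$, then at that point
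\[
l_-'>1-\max(5R_{1/2},\,2R_{3/2})\ge\tfrac12 .
\]
If $l_+$ reaches $3s/5$, then at that point
\[
l_+'>\tfrac{23}{24}-\max(3R_{3/5},\,R_{9/5})>\tfrac35 .
\]
In either case the line cannot be reached from above. So (\ref{hyp}) holds
for all $0<s\le2/5$, and (\ref{b1}) is proved.

For the remaining bound note that $1/w_F$ and $(G^{-1})_{11}$ obey the same
linear equation. The quantity $J=4g_s^2[4/(3y_t^2)-1/w_F]$ therefore
satisfies
\[
J'=3+(\hat\gamma-k)J,\qquad J(0)=\cot^2\beta/x(0)>0 .
\]
It stays positive, so $J'\ge3-\frac75J$ and $J>1/(2\bar x)$. This is the
lower bound (\ref{b2}), and the proof is complete.

For the numerical estimates we take $\mu=m=2$~TeV, with $\alpha_s=0.083$,
$\alpha_2=0.032$, $\alpha_Y=0.0105$ and $y_t=0.82$ at this scale. The
resulting intervals are given in Table~1.

\begin{table}[h]
\caption{Bounds (\ref{b1}), (\ref{b2}) on the leading logarithmic widths
$\Gamma_\Phi=m\,w_\Phi(m)/16\pi$ for $m=2$~TeV and arbitrary $\beta$, rounded
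outwards.}
\bigskip\centering
\begin{tabular}{|l|c|c|c|}\hline
$m_V$, TeV & $10^2$ & $10^3$ & $10^4$\\ \hline
$s$ & 0.187 & 0.281 & 0.367\\ \hline
$\Gamma_F/m$, \% & 1.06--8.5 & 1.09--6.0 & 1.11--4.9\\ \hline
$\Gamma_+/m$, \% & 0.88--7.6 & 0.83--5.1 & 0.78--3.9\\ \hline
$\Gamma_-/m$, \% & 0.87--7.7 & 0.81--5.2 & 0.75--4.1\\ \hline
$\Gamma_F/\Gamma_+$ & 1.11--1.20 & 1.18--1.32 & 1.24--1.43\\ \hline
$\Gamma_F/\Gamma_-$ & 1.09--1.22 & 1.15--1.35 & 1.20--1.48\\ \hline
\end{tabular}
\end{table}

Formula (\ref{tree}) gives unity in the last two rows and
$\Gamma/m\approx1.5\%/\sin^2\beta$. This is 37\% for the value
$\sin\beta=0.2$ considered in \cite{PPS}. Table~1 shows that such widths
would require a Landau pole below $m_V$.

The bounds are exact statements about the one-loop equations (\ref{rge}).
They describe the physical widths as long as the couplings stay perturbative
up to $m_V$, and are then modified by the factors in (\ref{main}) and
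(\ref{yt}). For example, with $m_V=10^3$~TeV, $m_{Z'}^2=\frac32m_V^2$ and
$\zeta_F=\zeta_\pm$, the bracket in (\ref{ratio}) is $0.95$ for both
leptoquarks.

The width (\ref{main}) includes cascades into a lighter new doublet and two
fermions, which reduce the share of the modes (\ref{modes}). From
(\ref{gam}), $r_\pm,r_0,\rho\le1$ and $y<\bar x$ we find
$\sum_{\varphi\ne\Phi}(\gamma_a^\varphi+\gamma_b^\varphi)<\frac72\bar w$ for
all three doublets. If no new doublet is lighter than $m_\Phi/2$, then
$P\le P(1/4)<0.047$ in (\ref{casc}). For $m_V=10^3$~TeV, where
$\bar w<3.0$, the cascades thus take less than $0.4\%$ of the fermionic
width for any $\beta$.

It remains to ask whether all the doublets can be light together. In the
model with $\Phi^{(4)}$ their masses are independent parameters. In the
version used in \cite{FW,Faber,FGP} this multiplet is absent. Writing
$\chi=\Phi^{(1)}$ and treating $\Phi^{(3)}$ as a $4\times4$ matrix, one has
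only the mass terms ${\rm Tr}\,\Phi^{(3)\dagger}\Phi^{(3)}$,
$|\Phi^{(3)}\chi|^2$ and $|\Phi^{(3)\dagger}\chi|^2$, besides the mixing with
$\Phi^{(2)}$. They give
\[
m_F^2=a_0,\qquad m_\pm^2=a_0+a_\pm,\qquad
m_{15}^2=a_0+\tfrac34(a_++a_-).
\]
Here $m_{15}^2$ is the diagonal element for $\Phi_{15}$, equal to
$m_{\Phi'}^2\cos^2\beta$ because $H$ is light. Define
${\cal S}[f]=\frac32(f_++f_-)-f_F-2f_{15}$. Then ${\cal S}[m^2]=0$, which is
the tree level sum rule of \cite{Faber}. It allows all four doublets to be
light.

No counterterm contributes to ${\cal S}[m^2]$, so its correction is finite,
as for any zeroth order mass relation \cite{GG}. To find the part
proportional to $m_V^2$ we may set the doublet masses to zero inside the
loops. Then $a_\pm$ and the mixing term vanish, and the doublets couple to
$\chi$ only through $\chi^\dagger\chi$. The scalar and fermion loops are
$SU_V(4)$ symmetric in this limit and drop out of ${\cal S}$. For the same
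reason $\zeta_F=\zeta_\pm$ in this version. The singlet fermions of the
inverse seesaw, if present, modify only the right fermion line and so only
shift $a_0$ and $a_\pm$.

The vector loops follow from the effective potential
$\frac{3}{64\pi^2}{\rm Tr}\,M^4[\ln(M^2/\mu^2)-\frac56]$ of \cite{CW}, where
$M^2$ is the vector mass matrix. (Their effect on the SM Higgs mass was
studied in \cite{FN}.) A background field $\Phi$ adds $2q_\Phi^X|\Phi|^2$ to
the trace of $M^2$ over the bosons $X$, whence
\[
\delta m_\Phi^2=\frac3{16\pi^2}\sum_Xq_\Phi^Xm_X^2
\Big(\ln\frac{m_X^2}{\mu^2}-\frac13\Big).
\]
From (\ref{qV}) we get ${\cal S}[q^V]=-3g_s^2$. The components of
$\Phi^{(3)}$ have $Y=\frac12+\frac{B-L}2$, with $\frac{B-L}2=\pm\frac23$ for
$S^{(\pm)}$ and $0$ otherwise, so (\ref{qZ}) gives
${\cal S}[q^{Z'}]=2g_s^2\cos^2\theta$. When $\chi$ alone breaks the symmetry,
$m_{Z'}^2=3m_V^2/(2\cos^2\theta)$. The dependence on $\mu$ then cancels, as
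it must, and we obtain
\begin{equation}
\frac32(m_+^2+m_-^2)=m_F^2+2m_{\Phi'}^2\cos^2\beta
+\frac{9\alpha_s}{4\pi}\,m_V^2\ln\frac{9\alpha_s}{6\alpha_s-4\alpha_Y}.
\label{sum}
\end{equation}
The omitted terms are of two-loop order or are a loop factor times a squared
doublet mass. They are relatively small unless $\cos\beta\ll1$, which for
Dirac neutrinos is excluded by the perturbativity of
$h_2=3y_t/(4\cos\beta)$.

All terms on the right of (\ref{sum}) are positive. With
$\alpha_s(m_V)\approx0.06$ and $\alpha_Y(m_V)\approx0.012$ it follows that
\begin{equation}
\max(m_+,m_-)\gtrsim0.09\,m_V .
\label{heavy}
\end{equation}
This is about 8~TeV for $m_V=86$~TeV and about 90~TeV for $m_V=10^3$~TeV. It
is not a naturalness estimate, since no tuning of the renormalizable
potential removes the last term of (\ref{sum}).

Without $\Phi^{(4)}$, therefore, at most one leptoquark doublet is accessible
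at the LHC, and relations between the widths of $S^{(+)}$ and $S^{(-)}$
cannot be tested there. The spectrum assumed in Table~1 is not available in
that version. Formula (\ref{main}) still applies, with the logarithm of the
heavy doublet mass kept at first order in $I(z)$.

To summarize, the tree level widths (\ref{tree}) are replaced by the complete
one-loop expression (\ref{main}). For doublets near 2~TeV and
$m_V=10^3$~TeV the leading logarithmic widths lie between $0.8\%$ and $6\%$
of the mass for any $\beta$. The scalar gluon is then wider than either
leptoquark by $15$--$35\%$, and the non-logarithmic gauge and Yukawa terms
lower this ratio by about $5\%$. The one-loop sum rule (\ref{sum}) shows that
observing both leptoquark doublets at the LHC would exclude the
renormalizable model with only three scalar multiplets.

\end{document}
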